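# Haldane's formula and the critical window for branching processes in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the survival probability of a branching process in random environment near criticality. The process has finitely many types, the environment is stationary and $\psi$-mixing, and its fluctuations need not be small. Let $\lambda$ be the Lyapunov exponent and $v$ the asymptotic variance of the environment. We prove that $\mathbb P(\text{survival})\sim\kappa\lambda$ as $\lambda\downarrow0$. With the same constant $\kappa$, we prove that
$$\mathbb P(Z_n\ne0)\sim\kappa\;\mathbb E\Big[\Big(\int_0^n e^{-\lambda t-\sqrt v B_t}\,dt\Big)^{-1}\Big]$$
throughout the critical window, under a Lindeberg-type condition that is automatic when the noise does not vanish. This formula contains the asymptotics of Haldane, Kolmogorov and Kozlov, and we settle the case left open by Boenkost and Kersting. We also show that the linear order in $\lambda$ holds in every uniformly elliptic stationary ergodic environment.

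## 1. Introduction

### 1.1 Previous results

A Galton–Watson process with offspring mean $1+\varepsilon$ and variance $\sigma^2$ survives with probability $\sim2\varepsilon/\sigma^2$. This is Haldane's formula [15]. See [2, 16] for proofs and for several types, and [11] for finite time horizons.

In an i.i.d. environment with random offspring mean $m$, the phase transition is at $\lambda=\mathbb E\log m=0$. The best result we know on the survival probability near this transition is due to Boenkost and Kersting [8]. They take $\mathbb Em=1+\varepsilon$ and $\operatorname{Var}(m)/\varepsilon\to\varrho$, and assume moments of order $4+\delta$. For $\varrho<2$ they obtain the asymptotics $(2-\varrho)\varepsilon/\sigma^2$. For $\varrho=2$ they obtain $o(\varepsilon)$ and call a more precise result a challenge. Their asymptotics thus require the environmental variance to be $O(\lambda)$, and do not describe the transition at any fixed level of noise.

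Exactly at criticality, $\mathbb P(Z_n\neq0)\sim c\,n^{-1/2}$ is known in the following settings:

- one type and i.i.d. environment (Kozlov [18], Geiger–Kersting [12]; see [1] for heavy tails);
- one type and a finite non-lattice Markov environment (Grama–Lauvergnat–Le Page [14]);
- several types and i.i.d. environment, under strong irreducibility and exponential moments for the logarithm of the norm of the mean matrix (Le Page–Peigné–Pham [20], Vatutin–Dyakonova [23]).

Kharlamov [17] treats perturbations of a critical one-type process under which the critical asymptotics persist. Boenkost, Foutel-Rodier and Schertzer [7] prove a Kolmogorov estimate for one type in nearly critical deterministic environments. The Brownian functional in the abstract is known from branching diffusions [9]. Approximations for autocorrelated environments appear in the biological literature [22].

### 1.2 Setting

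Fix $d\ge1$ and $R\ge1$. For a vector or matrix, $|\cdot|$ is the sum of the absolute values of the entries.

A reproduction law $f=(f^1,\dots,f^d)$ consists of the generating functions of offspring vectors $\xi^1,\dots,\xi^d\in\mathbb N_0^d$. Put
$$M_{ij}=E_f\,\xi^i_j,\qquad \Gamma=\frac1{|M|}\sum_iE_f|\xi^i|^2\ \ge1,\qquad b=\max_iP_f(|\xi^i|\ge2).$$
Let $\mathcal E$ be the set of laws with finite second moments that satisfy the Furstenberg–Kesten condition $0<\max M_{ij}\le R\min M_{ij}$. For $d=1$ this only says $m>0$. The metric
$$\sum_{i,y}(1+|y|^2)\,|P_f(\xi^i=y)-P_{f'}(\xi^i=y)|$$
gives $\mathcal E$ a Polish topology.

An *environment* is a stationary sequence $(f_k)_{k\in\mathbb Z}$ in $\mathcal E$, with associated quantities $M_k,\Gamma_k,b_k$. Given the environment, the individuals of generation $k-1$ reproduce independently according to $f_k$. We write $\mathbb P^z$ when $Z_0=z\in\mathbb N_0^d\setminus\{0\}$.

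Fix a summable sequence $\psi$. An environment is *admissible* if $\mathbb P(b_0>0)>0$, $\mathbb E[\log^2|M_0|+\log^2\Gamma_0]<\infty$, and
$$|\mathbb P(A\cap A')-\mathbb P(A)\mathbb P(A')|\le\psi(k)\,\mathbb P(A)\mathbb P(A')\tag{1}$$
for all $k\ge1$, $A\in\sigma(f_i:i\le0)$ and $A'\in\sigma(f_i:i\ge k)$. Condition (1) holds for i.i.d. sequences, and for Markov and hidden Markov sequences driven by a finite irreducible aperiodic chain.

For an admissible environment the following limits exist (see §3):
$$\lambda=\lim_k\tfrac1k\,\mathbb E\log|M_1\cdots M_k|,\qquad v=\lim_k\tfrac1k\operatorname{Var}\log|M_1\cdots M_k|,$$
$$\eta=\lim_k\Big(\mathbb E\big[\log|M_{-k}\cdots M_k|\,\big|\,f_0,f_1,\dots\big]-\mathbb E\big[\log|M_{-k}\cdots M_k|\,\big|\,f_1,f_2,\dots\big]\Big).$$
Moreover $\mathbb E\eta^2=v$. For one type in an i.i.d. environment, $\eta=\log m-\lambda$.

We consider environment laws $\mathbb P_N$, with parameters $\lambda_N,v_N$, that approach a critical law.

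**(H1)** The laws $\mathbb P_N$ and $\mathbb P_\infty$ are admissible, $\mathbb P_N\to\mathbb P_\infty$ weakly, and $\lambda_\infty=0$.

**(H2)** The variable $\log^2|M_0|+\log^2\Gamma_0$ is uniformly integrable under $(\mathbb P_N)$. If $v_\infty=0$, so is $\Gamma_0$.

### 1.3 Results

**Theorem 1 (Haldane's formula).** Assume (H1) and (H2). There are constants $\kappa(z)\in(0,\infty)$, depending only on $\mathbb P_\infty$ and $z$, such that if $\lambda_N>0$ for all $N$, then
$$\mathbb P_N^z(\text{survival})\sim\kappa(z)\,\lambda_N .$$

No relation between $\lambda_N$ and $v_N$ is assumed.

For a standard Brownian motion $B$, define
$$\Psi(\lambda,v,t)=\mathbb E\Big[\Big(\int_0^te^{-\lambda s-\sqrt vB_s}ds\Big)^{-1}\Big].$$

**Theorem 2 (the critical window).** Assume (H1) and (H2). Let $n=n_N\to\infty$ and $a_N=1+n|\lambda_N|+\sqrt{nv_N}$. Suppose that

**(W)** $n\lambda_N\ge-C(1+\sqrt{nv_N})$ for some constant $C$;

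**(L)** $n\eta^2/a_N^2$ is uniformly integrable under $(\mathbb P_N)$.

Then, with the same constants $\kappa(z)$,
$$\mathbb P_N^z(Z_n\neq0)\sim\kappa(z)\,\Psi(\lambda_N,v_N,n).$$

Condition (W) always holds when $\lambda_N\ge0$. Condition (L) is automatic if $v_\infty>0$, and also if $nv_N=o(a_N^2)$. In general it follows from $\mathbb E_N|\eta|^{2+\delta}=O(v_N^{1+\delta/2})$.

The constant $\kappa(z)$ is given by (20) below. If $v_\infty=0$, there are stationary positive column vectors $U_k$ and row vectors $V_k$ with $M_kU_k=U_{k-1}$, $V_{k-1}M_k=V_k$ and $V_kU_k=1$, for which
$$\kappa(z)=\frac{2\,z\cdot\mathbb E_\infty U_0}{\mathbb E_\infty\sum_{i,j,l}V_0(i)\,\partial_j\partial_lf^i_1(\mathbf 1)\,U_1(j)U_1(l)}.\tag{2}$$
If $v_\infty>0$, then $\kappa(z)=O(\log(1+|z|))$, so $\kappa$ is no longer additive in the initial population.

The last theorem assumes no mixing.

**Theorem 3 (arbitrary dependence).**

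(a) Let the environment be stationary and ergodic, with $\Gamma_0\le R$ and $b_0\ge1/R$ a.s. Then, with implied constants depending only on $d$ and $R$,
$$\mathbb P^{e_i}(\text{survival})\asymp\lambda^+,\qquad \sum_{k=0}^{n-1}\mathbb P^{e_i}(Z_k\ne0)\asymp\mathbb E\log\Big(1+\sum_{k=1}^n|M_k\cdots M_n|\Big).$$

(b) Let $f\in\mathcal E$ have $b>0$ and Perron root $1$. Let $\mathbb P_N$ be stationary ergodic laws with $\lambda_N>0$ and $\operatorname{dist}(f_0,f)\le\varepsilon_N$ a.s., where $\varepsilon_N\to0$. Then $\mathbb P^z_N(\text{survival})\sim\kappa(z)\lambda_N$, where $\kappa$ is given by (2) for the constant environment $f$.

### 1.4 Consequences

**The open case of [8].** Under the hypotheses of [8, Theorem 1],
$$\mathbb P^1_N(\text{survival})\sim\frac{2\,\mathbb E_N\log m}{\sigma^2}$$
along those $N$ for which $\mathbb E_N\log m>0$. For the other $N$ the survival probability is zero. This covers $\varrho=2$ as well as $\varrho<2$.

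To see this, note that the moment conditions of [8] give tightness in $\mathcal E$ and, by Hölder's inequality, (H2). Part (iv) of that theorem forces $\operatorname{Var}(m)\to0$ along these $N$. Hence every limit point has $m=1$ and $\mathbb Ef''(1)=\sigma^2$, and (2) applies.

**Critical processes.** Taking $\mathbb P_N=\mathbb P_\infty$ gives
$$\mathbb P_\infty^z(Z_n\neq0)\sim\kappa(z)\sqrt{\frac{v_\infty}{2\pi n}}\quad(v_\infty>0),\qquad \mathbb P_\infty^z(Z_n\ne0)\sim\frac{\kappa(z)}n\quad(v_\infty=0).$$
So Kozlov's constant is $\sqrt{v_\infty/2\pi}$ times the slope in Haldane's formula. The first relation extends [20, 23] to dependent environments, removes strong irreducibility, and needs only second logarithmic moments.

**An example.** Let $d=1$ and $P_f(\xi=k)=(1-U)U^k$, where the $U$'s are i.i.d. $\mathrm{Beta}(1+\varepsilon,1)$. Given the environment, the reciprocal of the survival probability is a perpetuity. By the beta–gamma identity of [10], this survival probability has law $\mathrm{Beta}(\varepsilon,1)$. Since $\lambda\sim\pi^2\varepsilon/6$, we get $\kappa(z)=\frac6{\pi^2}\sum_{j\le z}\frac1j$. For uniform $U$ we have $v=\pi^2/3$, so $\mathbb P^1(Z_n>0)\sim\sqrt{6/(\pi^3n)}$. The annealed offspring mean is infinite in this example.

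We do not treat infinite variances, or subcritical processes outside the window (W).

### 1.5 Method

The vector of conditional survival probabilities obeys a random recursion. At each step it loses a logarithmic amount $h_k\geq 0$ relative to the linearised recursion. These losses telescope, so their expected sum can be computed from an *unconditioned* invariance principle (§4). We then show that, in time average, the survival probability is $\kappa$ times the expected loss (§§5–6). Monotonicity removes the average.

Several ingredients come from earlier work. Extracting a small probability from the expected logarithm of an exponential functional is Molchan's idea [21]; see [3] for related bounds for geometric offspring in Gaussian environments. The sum in (8) is a version of the shape-function expansion of [8, 12]. Section 3 follows Gordin [13] and Billingsley [5]. Proving uniqueness by contraction and a ratio ergodic theorem follows Babillot, Bougerol and Élie [4].

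## 2. A telescoping identity

This section uses no mixing. Throughout the paper, $c,C>0$ are constants that do not depend on $N$, on time indices or on the realisation of the environment. Estimates are asserted for all large $N$, and $\mathbb P,\mathbb E$ without a subscript refer to $\mathbb P_N$.

Condition (1) is invariant under time reversal. **From now on we relabel $f_k$ as $f_{-k}$.** Put $g(x)=\mathbf 1-f(\mathbf 1-x)$, an increasing map of $[0,1]^d$ into itself, and define
$$X_0=\mathbf 1,\qquad X_k=g_k(X_{k-1}),\qquad p_k=\mathbb E|X_k|.$$
By stationarity, $X_k$ has the law of the vector of conditional probabilities of surviving $k$ generations. Hence $p_k$ is nonincreasing, and
$$\mathbb P^z(Z_k\ne0)=\mathbb E\Big[1-\prod_i(1-X_k(i))^{z_i}\Big].\tag{3}$$

**Lemma 1.** Let $f\in\mathcal E$, $x\in[0,1]^d$, $t\in[0,1]$ and $\delta_i=P_f(|\xi^i|\ge2)(\min x)^2$. Then
$$\frac{Mx}{1+C\Gamma|x|}\le g(x)\le Mx,\qquad \min g(x)\ge\frac{c|M||x|}{\Gamma},\qquad |g(x)|\le C\log(1+\Gamma|x|),\tag{4}$$
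$$(Mx-g(x))_i\ge\delta_i,\qquad (g(tx)-t\,g(x))_i\ge t(1-t)\delta_i.\tag{5}$$

*Proof.* We may assume $x\neq0$. Mark each type-$j$ child of a type-$i$ parent independently with probability $x_j$, and let $D$ be the number of marked children. Then
$$g(x)_i=P(D\ge1),\qquad ED=(Mx)_i\ge c|M||x|,\qquad ED(D-1)\le\Gamma|M||x|^2,\qquad P(D\ge2)\ge\delta_i.$$
The first bound in (4) is $(ED)^2/ED^2\le P(D\ge1)\le ED$, and the second follows from it. By Cauchy–Schwarz, $|M|\le d\Gamma$. So $|g(x)|\le d\min(1,\Gamma|x|)$, which gives the third.

For (5), use $ED-P(D\ge1)\ge P(D\ge2)$ and $g(tx)_i=E[1-(1-t)^D]$. ∎

**Polar coordinates.** We identify $x\neq0$ with the point $(r,u)=(|x|,x/|x|)$ of the compact set
$$\mathbb K=\{(r,u):r\ge0,\ u\ge0,\ |u|=1,\ ru\in[0,1]^d\}.$$
Taylor's formula gives $g(ru)=rG(f,r,u)$, where
$$G=Mu-rq,\qquad q(f,r,u)_i=\int_0^1(1-s)\sum_{j,l}u_ju_l\,\partial_j\partial_lf^i(\mathbf 1-sru)\,ds.$$
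Both $q$ and $G$ are continuous on $\mathcal E\times\mathbb K$. By (4), all coordinates of $G$ are positive.

**Perron vectors.** Let $d_H(x,y)=\log\max_{i,j}\frac{x_iy_j}{x_jy_i}$ be Hilbert's projective metric. Each mean matrix, and its transpose, maps the positive cone onto a set of diameter at most $2\log R$. By Birkhoff's theorem [6], it therefore contracts $d_H$ by a factor $\gamma=\gamma(R)\in(0,1)$.

Consequently, as $j\to\infty$, the normalised vectors $M_k\cdots M_{k-j}\mathbf 1$ and $\mathbf 1^{\top}M_{k+j}\cdots M_{k+1}$ converge uniformly in the environment, at rate $C\gamma^j$. Call the limits $u_k$ and $\hat\ell_k$. They are continuous functions of $(f_i)_{i\le k}$ and $(f_i)_{i>k}$ respectively, with entries in $[c,1]$. Put
$$\ell_k=\hat\ell_k/(\hat\ell_ku_k),\qquad Y_k=\log|M_ku_{k-1}|,\qquad S_k=Y_1+\dots+Y_k.$$
Then
$$M_ku_{k-1}=e^{Y_k}u_k,\qquad \ell_kM_k=e^{Y_k}\ell_{k-1},\qquad \big|S_k-\log|M_k\cdots M_1|\big|\le C.\tag{6}$$

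Define
$$h_k=\log\frac{\ell_kM_kX_{k-1}}{\ell_kX_k},\qquad \sigma_k=\frac{e^{h_k}-1}{\ell_{k-1}X_{k-1}},\qquad Q_k=\frac{e^{S_k}}{\ell_kX_k},\qquad w_k=\frac{b_k}{|M_k|\Gamma_{k-1}^2}.\tag{7}$$
Note that $c\le Q_0\le C$ and $0\le w_k\le1$.

**Lemma 2.** For all $m,k\ge1$,
$$\log Q_m-\log Q_0=\sum_{k=1}^mh_k,\qquad Q_m=Q_0+\sum_{k=1}^m\sigma_ke^{S_{k-1}},\tag{8}$$
$$0\le h_k\le C\log(1+\Gamma_k|X_{k-1}|),\qquad cw_k\le\sigma_k\le C\Gamma_k.\tag{9}$$

*Proof.* By (6), $Q_k=e^{h_k}Q_{k-1}$, which gives (8). By (4), $1\le e^{h_k}\le1+C\Gamma_k|X_{k-1}|$. This gives all of (9) except the lower bound on $\sigma_k$.

By (5), $e^{h_k}-1\ge c\,b_k(\min X_{k-1})^2/(|M_k||X_{k-1}|)$. By (4), $\min X_{k-1}\ge c|X_{k-1}|/\Gamma_{k-1}$; for $k=1$ this is trivial. The lower bound follows. ∎

## 3. The associated walk

Assume (H1) and (H2), and let $\mathcal F_k=\sigma(f_i:i\le k)$. We often use the following consequence of (1).

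**(D)** The joint law of $(f_i)_{i\le k}$ and $(f_i)_{i>k}$ is at most $1+\psi(1)$ times the product of the two marginal laws.

The variable $Y_k$ is within $C\gamma^{k/2}$ of a function of $f_{\lceil k/2\rceil},\dots,f_k$ whose $L^1$ norm is at most $C$. So (1) gives $|\mathbb E[Y_k|\mathcal F_0]-\mathbb EY_0|\le\epsilon_k$, where $(\epsilon_k)$ is summable and independent of $N$. By (6), $\mathbb EY_0=\lambda_N$. Put
$$\chi_k=\sum_{i>k}\big(\mathbb E[Y_i|\mathcal F_k]-\lambda_N\big),\qquad \eta_k=Y_k-\lambda_N+\chi_k-\chi_{k-1},\qquad W_k=\eta_1+\dots+\eta_k.$$
The $\eta_k$ are stationary martingale differences with $|\eta_k|\le\big|\log|M_k|\big|+C$, and
$$S_k=k\lambda_N+W_k+\chi_0-\chi_k,\qquad|\chi_k|\le C,\qquad \mathbb E\chi_k=0.\tag{10}$$
Hence $v_N=\mathbb E\eta_0^2$. Also
$$\log|M_k\cdots M_{-k}|=\log|M_{-1}\cdots M_{-k}|+Y_0+\dots+Y_k+O(\gamma^k),$$
which shows that $\eta_0$ is the variable $\eta$ of §1.2.

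By (6) and (10), the mean and standard deviation of $\log|M_k\cdots M_1|$ are within $C$ of $k\lambda_N$ and $\sqrt{kv_N}$. For fixed $k$, they converge to their values under $\mathbb P_\infty$, by (H2). Therefore $\lambda_N\to0$ and $v_N\to v_\infty$.

Call a sequence $\zeta^N$ of functions of the environment *almost local* if there are functions $\zeta^{N,j}$ of $f_{-j},\dots,f_j$ such that
$$\lim_j\limsup_N\mathbb P_N(|\zeta^N-\zeta^{N,j}|>\varepsilon)=0\qquad\text{for all }\varepsilon>0.$$
For fixed $k$, the variables $u_k,\ell_k,S_k$ are almost local. Let $\theta$ denote the shift.

**Lemma 3.** (a) If $\zeta^N$ is almost local and uniformly integrable, then
$$\mathbb E\Big|\frac1m\sum_{k=0}^{m-1}\zeta^N\circ\theta^k-\mathbb E\zeta^N\Big|\to0\qquad\text{as }m,N\to\infty.$$
(b) If $v_\infty=0$, then $\chi_0$ is almost local.

*Proof.* (a) By truncation and approximation in $L^1$, it suffices to treat uniformly bounded functions of $f_{-j},\dots,f_j$ with $j$ fixed. For these, (1) shows that the average has variance $O(1/m)$.

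(b) Averaging (10) gives
$$\chi_0=\frac1j\sum_{k=1}^j(S_k-k\lambda_N)-\frac1j\sum_{k=1}^jW_k+\frac1j\sum_{k=1}^j\chi_k .$$
For fixed $j$, the first term is almost local and the second has $L^2$ norm at most $\sqrt{jv_N}\to0$. The third tends to $0$ in $L^2$ as $j\to\infty$, uniformly in $N$, because $|\mathbb E\chi_0\chi_k|\le C\sum_{i>k}\epsilon_i$. ∎

From here to the end of §5 we assume the hypotheses of Theorem 2. It suffices to prove that theorem along subsequences, so we may suppose that
$$a_N\to a\in[1,\infty],\qquad n\lambda_N/a_N\to\alpha,\qquad\sqrt{nv_N}/a_N\to\beta .$$
If $v_\infty>0$, then $a_N\ge c\sqrt n$. In particular, $a<\infty$ implies $v_\infty=0$.

When $v_\infty>0$, the *constant sequence* $\mathbb P_N=\mathbb P_\infty$, $n_N=N$, also satisfies the hypotheses of Theorem 2. The lemmas below therefore apply to it too.

**Lemma 4.** The processes $W_{\lfloor nt\rfloor}/a_N$ converge in law, locally uniformly, to $\beta B_t$.

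*Proof.* Let $\zeta_k=\sqrt n\,\eta_k/a_N$. Split it into martingale differences
$$\zeta_k'=\zeta_k1_{|\zeta_k|\le A}-\mathbb E[\zeta_k1_{|\zeta_k|\le A}\mid\mathcal F_{k-1}],\qquad \zeta_k''=\zeta_k-\zeta_k'.$$
By the inequalities of Burkholder and Doob, the maximal absolute partial sum up to time $m$ has $L^4$ norm at most $CA\sqrt m$ for $\zeta'$. For $\zeta''$ it has $L^2$ norm at most $2\sqrt m\,\|\zeta_01_{|\zeta_0|>A}\|_2$. By (L), the variables $m^{-1}\max_{k\le m}(\zeta_1+\dots+\zeta_k)^2$ are therefore uniformly integrable in $m$ and $N$.

It follows that $\limsup_N\mathbb P(\max_{k\le n\delta}|W_k|>\varepsilon a_N)=o(\delta)$ as $\delta\to0$. With stationarity, this gives tightness. Every limit is continuous and centred, has stationary increments, and has variance $\beta^2t$.

It remains to show that the increments of a limit are independent. We have
$$W_m-W_k=\log|M_m\cdots M_{k+1}u_k|-(m-k)\lambda_N+\chi_m-\chi_k .$$
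After division by $a_N$, this is a function of $f_{k-j},\dots,f_{m+j}$, up to an error that tends to $0$ in probability as $N\to\infty$ and then $j\to\infty$. For $a=\infty$ this is clear, and for $a<\infty$ it follows from Lemma 3(b).

By (1), the limiting increments over separated intervals are independent. By continuity, so are those over adjacent intervals. ∎

## 4. The expected total loss

**Lemma 5.** (a) For every finite interval $\Lambda$ of positive integers,
$$\mathbb P\Big(\sum_{k\in\Lambda}\sigma_k<c\,\#\Lambda\Big)\le C/\#\Lambda .$$
(b) If $v_\infty=0$, then $\mathbb E_\infty|X_k|\to0$ as $k\to\infty$, and $\mathbb E_N|X_k|\to0$ as $k,N\to\infty$.

*Proof.* (a) The variable $w_1$ is a bounded continuous function of $(f_0,f_1)$, so $\mathbb E_Nw_1\to\mathbb E_\infty w_1>0$. Now use (9), (1) and Chebyshev's inequality.

(b) Under $\mathbb P_\infty$ we have $|S_k|\le C$, by (10). So $Q_k\ge c\sum_{i\le k}w_i\to\infty$ a.s., and $X_k\to0$. For fixed $k$ we have $\mathbb E_N|X_k|\to\mathbb E_\infty|X_k|$. Monotonicity of $p_k$ finishes the proof. ∎

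For $t>0$ define
$$F(t)=\begin{cases}\dfrac1a\,\mathbb E\log\displaystyle\int_0^te^{a(\alpha s+\beta B_s)}ds,&a<\infty,\\[3mm] \mathbb E\max_{s\le t}(\alpha s+\beta B_s),&a=\infty.\end{cases}$$
Differentiating the logarithm and reversing time in the Brownian motion gives
$$\int_s^t\Psi(\lambda,v,r)\,dr=\mathbb E\log\int_0^te^{\lambda r+\sqrt vB_r}dr-\mathbb E\log\int_0^se^{\lambda r+\sqrt vB_r}dr.\tag{11}$$
Thus $F'(t)=a^{-1}\Psi(a\alpha,a^2\beta^2,t)$ if $a<\infty$.

If $a=\infty$, the Kac–Spitzer formula gives $F'(t)=t^{-1}\mathbb E(\alpha t+\beta B_t)^+$. In this case $|\alpha|+\beta=1$, and (W) excludes $(\alpha,\beta)=(-1,0)$. So in both cases **$F'$ is continuous and strictly positive**.

For fixed $0<s<t\le 2$, let $I=\{\lfloor ns\rfloor,\dots,\lfloor nt\rfloor-1\}$.

**Proposition 6.** We have
$$a_N^{-1}\sum_{k\in I}\mathbb Eh_{k+1}\to F(t)-F(s).$$
If $v_\infty>0$, then also $\sum_{k\le3n}\mathbb Eh_k\le Ca_N$.

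*Proof.* Fix any $t>0$ and let $m=\lfloor nt\rfloor$. By (8), it suffices to study $\mathbb E\log(Q_m/n)$.

*Step 1: an $L^2$ bound.* By (8) and (9),
$$\log(Q_m/n)\le\max_{0\le k\le m}S_k+\log\Big(\frac1m\sum_{k=1}^m\Gamma_k\Big)+C.\tag{12}$$
Doob's inequality gives $\|\max_{k\le m}|S_k|\|_2\le Ca_N$.

The middle term of (12) is nonnegative. If $v_\infty=0$, it is bounded in $L^2$, since $\mathbb E\Gamma_0\le C$. If $v_\infty>0$, its second moment is at most
$$A^2+m\,\mathbb E[\log^2\Gamma_0;\ \log\Gamma_0>A]$$
for every $A$, and hence is $o(n)=o(a_N^2)$.

Conversely, Lemma 5(a) gives $\log(Q_m/n)\ge-\max_{k\le m}|S_k|-C$ outside an event of probability at most $C/n$. On that event, $\log(Q_m/n)\ge-\log n-C$.

So $a_N^{-1}\log(Q_m/n)$ is bounded in $L^2$. This proves the second assertion, because $\log n\le Ca_N$ when $v_\infty>0$. For the first assertion, it remains to find the limit in law.

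*Step 2: the case $a=\infty$.* Split $\{1,\dots,m\}$ into $j$ intervals $\Lambda$ of nearly equal length. By Lemma 5(a), with probability tending to one,
$$\log(Q_m/n)\ge\max_\Lambda\min_{k\in\Lambda}S_{k-1}-C_j.$$
Combine this with (12), (10) and Lemma 4, and let $j\to\infty$. We find that $a_N^{-1}\log(Q_m/n)$ converges in law to $\max_{r\le t}(\alpha r+\beta B_r)$. Its expectation therefore tends to $F(t)$.

*Step 3: the case $a<\infty$.* Here $v_\infty=0$, so $\Gamma_0$ is uniformly integrable. By (4),
$$d_H(X_k,u_k)\le\gamma\,d_H(X_{k-1},u_{k-1})+C\Gamma_k|X_{k-1}|.$$
By (D) and Lemma 5(b), it follows that
$$\mathbb E\,d_H(X_k,u_k)\le C\gamma^k+C\sum_{i=1}^k\gamma^{k-i}p_{i-1}\to0\qquad\text{as }k,N\to\infty.$$
Write $X_{k-1}=ru$. We compare
$$\sigma_k=\frac{\ell_k\,q(f_k,r,u)}{(\ell_kG(f_k,r,u))\,(\ell_{k-1}u)}\qquad\text{with}\qquad\bar\sigma_k:=\frac{\ell_k\,q(f_k,0,u_{k-1})}{\ell_kM_ku_{k-1}}.$$
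The second expression is the value of the first at $(r,u)=(0,u_{k-1})$. Both are at most $C\Gamma_k$. By continuity, tightness of $f_k$ and uniform integrability, $\mathbb E|\sigma_k-\bar\sigma_k|\to0$ as $k,N\to\infty$.

The variable $\bar\sigma_1e^{-\chi_0}$ is uniformly integrable, and it is almost local by Lemma 3(b). By (9) and the previous paragraph, its mean stays in a compact subset of $(0,\infty)$. Pass to a further subsequence along which this mean tends to $\bar c$. By Lemma 3(a), for every $r>0$,
$$\frac1n\sum_{k\le nr}\sigma_ke^{-\chi_{k-1}}\to\bar c\,r\qquad\text{in probability.}$$
Together with (8), (10) and Lemma 4, this gives
$$e^{-\chi_0}\frac{Q_m}n=o(1)+\frac1n\sum_{k=1}^m\sigma_ke^{-\chi_{k-1}}\,e^{(k-1)\lambda_N+W_{k-1}}\ \Longrightarrow\ \bar c\int_0^te^{a(\alpha r+\beta B_r)}dr .$$
Hence $\mathbb E\log(Q_m/n)\to\log\bar c+aF(t)$. The constant $\log\bar c$ cancels when we subtract the same relation for $s$, so the resulting limit does not depend on the further subsequence. ∎

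## 5. Occupation measures weighted by survival

The next estimate is the reason why logarithmic moments suffice when $v_\infty>0$.

**Lemma 7.** If $v_\infty>0$, then for all $y\in\mathbb R$,
$$\sum_{k=0}^{2n-1}\mathbb P(y<\log|X_k|\le y+1)\le Ca_N .$$

*Proof.* We first show that for each $A$ there is $j$ such that, for large $N$,
$$\mathbb P\big(|M_j\cdots M_1|<e^{-A}\,\big|\,\mathcal F_0\big)\ge\tfrac1{12}.\tag{13}$$
Choose $i$ with $\psi(i+1)\le\frac12$. By (D) and tightness, choose $A'$ with $\mathbb P(|M_i\cdots M_1|>e^{A'}\mid\mathcal F_0)\le\frac1{12}$. By Lemma 4 for the constant sequence, choose $j>i$ with
$$\mathbb P_\infty\big(|M_j\cdots M_{i+1}|<e^{-A-A'}\big)>\tfrac13.$$
This event is open, so the same inequality holds under $\mathbb P_N$ for large $N$. By (1), its conditional probability given $\mathcal F_0$ is then at least $\frac16$. Submultiplicativity of the norm gives (13).

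Put $L_k=\mathbb E[\log(\ell_kX_k)+\chi_k\mid\mathcal F_k]$. Then $\big|L_k-\log|X_k|\big|\le C$, so it suffices to prove the lemma with $L_k$ in place of $\log|X_k|$.

Let $\Delta_k=L_{k+j}-L_k$. We have $\Delta_k\le\log|M_{k+j}\cdots M_{k+1}|+C$, with $C$ independent of $j$. By (13), we can fix $j$ so that $\mathbb P(\Delta_k\le-2\mid\mathcal F_k)\ge\frac1{12}$.

The increments of $\log(\ell_kX_k)+\chi_k$ are $\lambda_N+\eta_k-h_k$. Therefore
$$\mathbb E[\Delta_k\mid\mathcal F_k]=j\lambda_N-\mathbb E[h_{k+1}+\dots+h_{k+j}\mid\mathcal F_k].$$
Now use the elementary inequality
$$(L_{k+j}-y)^+-(L_k-y)^+\ge\Delta_k1\{L_k>y\}+1\{y<L_k\le y+1,\ \Delta_k\le-2\},$$
and sum over $0\le k<2n$. Since $L_k\le C$, the left side telescopes to at most $\sum_{k<j}(C-L_k)$, whose expectation is bounded. We obtain
$$\frac1{12}\sum_{k<2n}\mathbb P(y<L_k\le y+1)\le C+2nj|\lambda_N|+j\sum_{k\le3n}\mathbb Eh_k\le Ca_N,$$
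by Proposition 6. ∎

Let $\Omega=\mathcal E^{\mathbb N}$, with points $\omega=(f_1,f_2,\dots)$. For functions $\phi$ on $\mathbb K\times\Omega$ define
$$T\phi(r,u,\omega)=|G|\;\phi\big(r|G|,\,G/|G|,\,\theta\omega\big).$$
Define also
$$H(r,u,\omega)=\frac1r\log\Big(1+r\,\frac{\hat\ell_1q}{\hat\ell_1G}\Big),\qquad\phi_z(r,u)=\frac1r\Big(1-\prod_i(1-ru_i)^{z_i}\Big).$$
Here $G$ and $q$ are evaluated at $(f_1,r,u)$. The functions $H$ and $\phi_z$ extend continuously to $r=0$. By construction,
$$|X_k|\,T\phi(X_k,\theta^k\omega)=|X_{k+1}|\,\phi(X_{k+1},\theta^{k+1}\omega),\qquad|X_k|\,H(X_k,\theta^k\omega)=h_{k+1}.\tag{14}$$

Put $\Sigma_N=\sum_{k\in I}p_k$, and define probability measures on $\mathbb K\times\Omega$ by
$$\rho_N(\phi)=\frac1{\Sigma_N}\sum_{k\in I}\mathbb E\big[|X_k|\,\phi(X_k,\theta^k\omega)\big].$$
By (3) and (14),
$$\frac{\sum_{k\in I}\mathbb P^z(Z_k\ne0)}{\sum_{k\in I}\mathbb Eh_{k+1}}=\frac{\rho_N(\phi_z)}{\rho_N(H)},\tag{15}$$
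$$|\rho_N(T\phi)-\rho_N(\phi)|\le2\|\phi\|_\infty\;p_{\min I}/\Sigma_N.\tag{16}$$

**Lemma 8.** We have $\Sigma_N\ge ca_N$. The functions $|G|$ and $H$ are uniformly integrable under $(\rho_N)$.

*Proof.* We claim that there is a function $\epsilon(A)$, tending to $0$ as $A\to\infty$, such that
$$\sum_{k\in I}\mathbb E\big[\log(1+\Gamma_{k+1}|X_k|);\ \Gamma_{k+1}>A\big]\le\epsilon(A)\,(a_N+\Sigma_N).\tag{17}$$
If $v_\infty=0$, then by (D) the left side is at most $C\Sigma_N\,\mathbb E[\Gamma_0;\Gamma_0>A]$.

If $v_\infty>0$, then Lemma 7 gives, for every number $y\ge1$,
$$\sum_{k\in I}\mathbb E\log(1+y|X_k|)\le Ca_N\sum_{i\ge0}\log(1+d\,y\,e^{-i})\le Ca_N(1+\log^2y).$$
By (D), the left side of (17) is then at most $Ca_N\,\mathbb E[1+\log^2\Gamma_0;\Gamma_0>A]$. In both cases (H2) proves the claim.

By Proposition 6, (9) and (17),
$$ca_N\le\sum_{k\in I}\mathbb Eh_{k+1}\le CA\Sigma_N+C\epsilon(A)(a_N+\Sigma_N).$$
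Taking $A$ large gives $\Sigma_N\ge c'a_N$.

Finally, (4) gives $|G|+H\le Cr^{-1}\log(1+\Gamma_1r)\le C\Gamma_1$. So $|G|+H\le CA$ on $\{\Gamma_1\le A\}$. By (17), its $\rho_N$-integral over $\{\Gamma_1>A\}$ is at most $C\epsilon(A)$. ∎

Call a probability measure $\rho$ on $\mathbb K\times\Omega$ *balanced* if it has the following three properties.

1. $\rho(T\phi)=\rho(\phi)$ for all measurable $\phi\ge0$.
2. Its $\Omega$-marginal is at most a constant multiple of $\mathbb P_\infty$.
3. If $v_\infty>0$, then $\rho(r=0)=0$.

**Lemma 9.** The sequence $(\rho_N)$ is tight, and each limit point $\rho$ is balanced. If $v_\infty>0$, then $\rho(r<\varepsilon)\le C\varepsilon$ for all $\varepsilon>0$.

*Proof.* By (D), the $\Omega$-marginal of $\rho_N$ is at most $(1+\psi(1))\mathbb P_N$. This gives tightness and property 2.

The right side of (16) tends to $0$. If $v_\infty>0$, this is because $\Sigma_N\ge ca_N\to\infty$. If $v_\infty=0$, it follows from $\Sigma_N\ge c$ and Lemma 5(b). Since $|G|$ is uniformly integrable, we get $\rho(T\phi)=\rho(\phi)$ for bounded continuous $\phi$. This is an equality of two finite measures, so property 1 follows.

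If $v_\infty>0$, Lemmas 7 and 8 give $\rho_N(r<\varepsilon)\le C\varepsilon$. The set $\{r<\varepsilon\}$ is open, so the bound passes to the limit. ∎

## 6. Uniqueness

We use the theorems of Hopf and of Chacon–Ornstein, with Chacon's identification of the limit [19, §§3.1–3.3].

> Let $T$ be a positive contraction of $L^1(\rho)$, where $\rho$ is a probability measure, and suppose that $\sum_kT^k1=\infty$ a.e.
>
> **(E1)** If $0\le\phi\in L^1$, then $\sum_kT^k\phi\in\{0,\infty\}$ a.e.
>
> **(E2)** If $\phi\in L^1$, then $\mathcal A_m\phi:=\sum_{k<m}T^k\phi\big/\sum_{k<m}T^k1$ converges a.e. to a conditional expectation of $\phi$.

**Proposition 10.** There is at most one balanced measure $\rho$. If $v_\infty=0$, it is given by
$$\rho(\phi)=\mathbb E_\infty[e^{-\chi_0}\phi(0,u_0,\omega)]\,\big/\,\mathbb E_\infty e^{-\chi_0}.\tag{18}$$

*Proof.* In this proof the environment has law $\mathbb P_\infty$, which is ergodic by (1). Let $\rho$ be balanced. Then $T$ is a positive isometry of $L^1(\rho)$. By property 2, almost sure statements about $\omega$ hold $\rho$-a.e.

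Consider test functions $\phi=\phi'(r,u)\,\phi''(\omega)$, with $\phi'$ continuous and $\phi''$ bounded and measurable. These determine $\rho$. By (E2), it suffices to show that $\sum T^k1=\infty$ a.e., and that the a.e. limit of $\mathcal A_m\phi$ is a constant that does not depend on $\rho$.

For $x\ne0$, write $X_k^x=g_k\circ\dots\circ g_1(x)\le X_k$. Then
$$T^k\phi(x,\omega)=|X_k^x|\,\phi(X_k^x,\theta^k\omega)/|x|.$$

**Case $v_\infty=0$.** Here $S_k=\chi_0-\chi_k$ is bounded, so $|X_k^x|\le C|x|$. Applying property 1 to the function $r$ gives
$$\rho(r)=\rho(T^kr)\le C\,\mathbb E_\infty|X_k|\to0,$$
by Lemma 5(b). Thus $\rho$ is concentrated on $\{r=0\}$, where $G=M_1u$.

By (6) and the contraction of $d_H$, for every $u$,
$$M_k\cdots M_1u=(\ell_0u)\,e^{\chi_0-\chi_k}\,(u_k+o(1)).$$
So $\sum T^k1=\infty$. By Birkhoff's ergodic theorem, almost surely and for every $u$, the ratio $\mathcal A_m\phi(0,u,\omega)$ converges to the right side of (18).

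**Case $v_\infty>0$.** Now $\rho$ is concentrated on $\{r>0\}$.

*Step 1: a zero–one law.* For $x\neq0$ and $k\ge1$, let
$$t_k=\min_iX_k^x(i)/X_k(i)\in(0,1].$$
By (5) and the monotonicity of $g$, the sequence $t_k$ is nondecreasing.

For a bounded measurable $\zeta\ge0$ on $\Omega$, put
$$A_\zeta=\Big\{\sum_k\zeta(\theta^k\omega)|X_k|=\infty\Big\}.$$
Since $t_1X_k\le X_k^x\le X_k$ for $k\geq1$, this event is unchanged if $X_k$ is replaced by $X_k^x$. As $X_{k+1}(\omega)=X_k^{g_1(\mathbf 1)}(\theta\omega)$, the event is shift invariant. So it has probability $0$ or $1$.

*Step 2: recurrence.* Lemma 8 for the constant sequence gives $\sum_kp_k=\infty$. For $j\le k$ we have $X_k\le g_k\circ\dots\circ g_{j+1}(\mathbf 1)$, so (D) gives $\mathbb E_\infty|X_j||X_k|\le Cp_jp_{k-j}$. Hence
$$\mathbb E_\infty\Big(\sum_{k=0}^m|X_k|\Big)^2\le C\Big(\sum_{k=0}^mp_k\Big)^2 .$$
By the Paley–Zygmund inequality, $A_1$ has positive probability, and so it has probability one. Thus $\sum T^k1=\infty$ $\rho$-a.e.

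Suppose now that $\mathbb P_\infty(\zeta>0)>0$. By ergodicity, $\sum T^k\zeta>0$ a.e., and by (E1) this sum is infinite a.e. Property 2 and Step 1 then give
$$\mathbb P_\infty(A_\zeta)=1.\tag{19}$$

*Step 3: almost surely, $t_k\to1$ for all $x\ne0$.* If $t_k\not\to1$, there is a rational $\varepsilon>0$ with $\varepsilon\le t_k\le1-2\varepsilon$ for all $k\geq1$. Let $j$ be a type attaining the maximum in $b_{k+1}$. By (5),
$$X_{k+1}^x\ge t_kX_{k+1}+\delta e_j,\qquad\text{where }\ \delta=\varepsilon^2b_{k+1}(\min X_k)^2\le\varepsilon .$$
Put $\mu(f)=\min_{i,l}\partial_lf^i(\varepsilon\mathbf 1)$. It is positive because all entries of $M$ are positive.

Every point $y$ on the segment from $t_kX_{k+1}$ to $t_kX_{k+1}+\delta e_j$ satisfies $\mathbf 1-y\ge\varepsilon\mathbf 1$. So all first partial derivatives of $g_{k+2}$ are at least $\mu(f_{k+2})$ on this segment. Using (5) again,
$$X_{k+2}^x\ge t_kX_{k+2}+\delta\,\mu(f_{k+2})\mathbf 1.$$
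By (4), $\min X_k\ge c|M_k||X_{k-1}|/\Gamma_k$ and $|X_{k+2}|\le|M_{k+2}||M_{k+1}||M_k||X_{k-1}|$. Therefore
$$t_{k+2}-t_k\ge c\,\varepsilon^2\,\zeta_\varepsilon(\theta^{k-1}\omega)\,|X_{k-1}|,\qquad\zeta_\varepsilon:=\min\Big\{1,\frac{b_2\,\mu(f_3)\,|M_1|}{\Gamma_1^2|M_2||M_3|}\Big\}.$$
The left side is summable in $k$, so $\omega\notin A_{\zeta_\varepsilon}$. By (19), such $\omega$ lie in a null set that does not depend on $x$.

*Step 4: conclusion.* By Steps 2 and 3, almost surely $\limsup_m\mathcal A_m\phi(x,\omega)$ is the same for all $x\neq0$. Since the denominator diverges, this quantity is also unchanged under $(x,\omega)\mapsto(g_1(x),\theta\omega)$. It is therefore an invariant function of $\omega$. By ergodicity it is a.s. equal to a constant determined by $\mathbb P_\infty$ and $\phi$. ∎

## 7. Proofs of the theorems

### The constant

By Lemma 9 and Proposition 10, $\rho_N$ converges to the unique balanced measure $\rho$, which depends only on $\mathbb P_\infty$. Define
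$$\kappa(z)=\rho(\phi_z)/\rho(H).\tag{20}$$
By Lemma 8, $\rho_N(H)\to\rho(H)<\infty$. Also $\rho_N(\phi_z)\to\rho(\phi_z)$, since $\phi_z$ is bounded and continuous.

Both integrals are positive. First, $T\phi_z>0$ everywhere, so $\rho(\phi_z)=\rho(T\phi_z)>0$. Second, by (5), $T^kH>0$ whenever $k\ge1$ and $b_{k+1}>0$. Almost surely this happens for some $k$, so $\rho(H)>0$ by property 1.

If $v_\infty=0$, put $U_k=e^{-\chi_k}u_k$ and $V_k=e^{\chi_k}\ell_k$. Then $M_kU_{k-1}=U_k$, $V_kM_k=V_{k-1}$ and $V_kU_k=1$. Inserting (18) into (20) and undoing the time reversal gives (2).

If $v_\infty>0$, the bounds $\phi_z\le\min(|z|,1/r)$ and $\rho(r<\varepsilon)\le C\varepsilon$ give $\kappa(z)=O(\log(1+|z|))$.

### Proof of Theorem 2

By (15) and Proposition 6, for all $0<s<t\le2$,
$$\frac1{a_N}\sum_{k=\lfloor ns\rfloor}^{\lfloor nt\rfloor-1}\mathbb P_N^z(Z_k\ne0)\to\kappa(z)\,(F(t)-F(s)).$$
The summands are nonincreasing in $k$. Take $(s,t)=(1-\delta,1)$ and $(s,t)=(1,1+\delta)$, and let $\delta\to0$. This gives
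$$\frac n{a_N}\,\mathbb P_N^z(Z_n\ne0)\to\kappa(z)F'(1).\tag{21}$$

On the other hand, (11) and Brownian scaling give
$$\frac1{a_N}\int_{ns}^{nt}\Psi(\lambda_N,v_N,r)\,dr=\frac1{a_N}\,\mathbb E\log\frac{\int_0^te^{n\lambda_Nr+\sqrt{nv_N}B_r}dr}{\int_0^se^{n\lambda_Nr+\sqrt{nv_N}B_r}dr}\ \to\ F(t)-F(s).$$
The convergence follows from dominated convergence, together with Laplace's principle when $a=\infty$.

Since $\Psi$ is nonincreasing in time, the same argument shows that $\frac n{a_N}\Psi(\lambda_N,v_N,n)\to F'(1)$. As $F'(1)>0$, the theorem follows. ∎

### Proof of Theorem 1

Choose $n=n_N$ so large that $n\lambda_N^2\to\infty$ and
$$\mathbb P_N^z(Z_n\ne0)-\mathbb P_N^z(\text{survival})=o(\lambda_N).$$
Then $a_N\sim n\lambda_N\to\infty$ and $\mathbb E[n\eta^2/a_N^2]\to0$. So (W) and (L) hold, with $(a,\alpha,\beta)=(\infty,1,0)$ and $F(t)=t$. Now (21) is the assertion. ∎

### Proof of Theorem 3

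(a) We use only §2. The assumptions give $2/R\le|M_k|\le dR$. By (4) and (9), $X_k(i)\asymp|X_k|$ and $\sigma_k\asymp1$. Hence $h_k\asymp X_{k-1}(i)$, and (8) gives
$$\sum_{k=0}^{n-1}X_k(i)\asymp\log\frac{Q_n}{Q_0}\asymp\log\Big(1+\sum_{k=1}^n|M_k\cdots M_1|\Big).$$
Taking expectations and undoing the time reversal gives the second relation.

Next, $Q_n\asymp\sum_{k=0}^{n-1}e^{S_k}$, $|S_k|\le Ck$, and $S_k/k\to\lambda$ a.s. It follows that
$$\frac1n\sum_{k=1}^n\mathbb Eh_k\to\lambda^+.\tag{22}$$
The Cesàro means of $\mathbb EX_k(i)$ tend to $\mathbb P^{e_i}(\text{survival})$. This gives the first relation.

(b) For large $N$, part (a) applies with a larger $R$. Define $\rho_N$ as in §5, but with $I=\{0,\dots,n-1\}$. By (22), we can choose $n=n_N$ so large that
$$\sum_{k\in I}\mathbb Eh_{k+1}\sim n\lambda_N\to\infty,\qquad\sum_{k\in I}\mathbb P_N^z(Z_k\ne0)\sim n\,\mathbb P_N^z(\text{survival}).$$
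The functions $|G|$ and $H$ are uniformly bounded $\rho_N$-a.e., and $\Sigma_N\to\infty$.

The $\Omega$-marginal of $\rho_N$ is carried by sequences whose terms are all within $\varepsilon_N$ of $f$. It therefore converges to the point mass $\mathbb P_\infty$ at the constant environment. This law is admissible, with $\lambda_\infty=v_\infty=0$.

By (16), every limit point of $(\rho_N)$ is balanced. Proposition 10 and (15) finish the proof. ∎
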